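\documentclass[aps,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\epsilon}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Bosonization of coupled electron-phonon systems with an error bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the single-particle Green's function in the exact ground state of three-dimensional electrons and phonons that interact through Coulomb forces with smooth momentum cutoffs. Taking the thermodynamic limit first, we prove that the self-energy is given by the leading order of bosonization, corrected for the curvature of the Fermi surface. The relative error and the lowest accessible frequency vanish as powers of the inverse density of states. The proof holds for {\it any} phonon velocity, anisotropy and coupling strength. For isotropic phonons we obtain the quasi-particle residue even when the phonons are overdamped, and find that it saturates at strong coupling. For one-dimensional phonons we obtain the anomalous exponent at all couplings, and show that the predicted Luttinger singularity {\it is cut off by the curvature}.
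\end{abstract}
\maketitle

The standard theory of electrons and phonons in metals rests on Migdal's observation \cite{Migdal} that vertex corrections are small when the ions are slow. This is an estimate of diagrams drawn around a Fermi liquid. It says nothing about fast phonons, and it cannot exclude a ground state of a different kind, such as a polaronic one \cite{Chubukov26}. To avoid these assumptions, Kopietz \cite{K95,Kbook} applied higher dimensional bosonization \cite{HKM} to the Debye model with long-range Coulomb forces. For isotropic phonons with coupling $\lambda$ and bare velocity $c_0\ll v_F/\sqrt\lambda$ he obtained the quasi-particle residue
\begin{equation}
Z=\left[\frac{e^{-r_3}}{\sqrt{1+\lambda}}\right]^{\eta},\qquad \eta=\frac{e^2}{\pi v_F},
\label{old}
\end{equation}
with a numerical constant $r_3$. For one-dimensional phonons he predicted that $Z$ vanishes at two points of the Fermi sphere, with the Luttinger exponent $\eta(c_0/v_F)(\sqrt{1+\lambda}-1)$. He also suggested that any sharp quasi-one-dimensional mode might have this effect. These results rely on Gaussian charge fluctuations and on a Fermi surface made of flat patches.

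Here we derive the Green's function from the Hamiltonian without either approximation and bound the error. We then extend Eq.~(\ref{old}) and the exponent to all $\lambda$ and $c_0$, and find out when Luttinger points can occur. The closest rigorous work concerns electrons without phonons. It gives the correlation energy on a fixed torus \cite{BNPSS,CHN} and in the thermodynamic limit \cite{BLPS,CMZ}, and the momentum distribution of trial states on a fixed torus \cite{BL}. With phonons, bosonization has been made rigorous in one dimension \cite{LM}. We know of no published result of this kind for the ground-state Green's function in three dimensions and infinite volume. Our method is the equation-of-motion form of the random-phase approximation (RPA) \cite{Sawada}. The main new step is a comparison with a system whose forces are bounded, which excludes rare large charge fluctuations uniformly in the volume.

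We consider $N\ge1$ flavors of electrons in a periodic cube of integer side and volume $V$. Ref.~\cite{K95} has $N=1$. We set $\hbar=v_F=1$ and measure momenta in units of the largest momentum transfer $q_c$. With $K=k_F/q_c\ge2$, the dispersion, the density of states and our small parameter are
\begin{equation}
\xi_k=\frac{k^2-K^2}{2K},\qquad \nu=\frac{NK^2}{2\pi^2},\qquad \eps=\nu^{-1/2}.
\end{equation}
We write $n_k$ for the occupation of the free Fermi sea and $\int_q=\int d^3q/(2\pi)^3$. The interaction is $f_q=w_q/\nu$, where $\sqrt{w_q}$ is a fixed smooth even function supported in $0<q_0\le|q|\le1$. For Coulomb forces $w_q$ is $\kappa^2/q^2$ times a cutoff function, with $\kappa^2=4\pi e^2\nu$. Hence $1/\nu\propto\eta$, and at fixed $N$ the limit $\nu\to\infty$ is the high-density limit.

There are finitely many phonon branches, with bare frequencies $\omega_{jq}\ge0$ and couplings $\lambda_{jq}\ge0$. We only require $\omega_{jq}^2$ and $\lambda_{jq}$ to be smooth and even in $q$. We put $g_{jq}^2=\lambda_{jq}\omega_{jq}/2$ and omit modes that do not couple. The Hamiltonian is
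\begin{align}
H&=H_0+\frac12\int dx\,\sigma(x)^2,\qquad
H_0=\sum_k\xi_k(\psi_k^\dagger\psi_k-n_k)+\sum_{jq}\omega_{jq}b_{jq}^\dagger b_{jq},\\
\sigma(x)&=\sum_q e^{iq\cdot x}\sqrt{w_q}\Big[\frac{\eps}{V}\sum_k\zeta(v)\psi_k^\dagger\psi_{k+q}
+\frac1{\sqrt V}\sum_j g_{jq}(b_{jq}+b_{j,-q}^\dagger)\Big].
\label{sigma}
\end{align}
Flavors are summed in bilinears, and $v=(k+q/2)/K$, so that $\xi_{k+q}-\xi_k=v\cdot q$ exactly. The bandwidth cutoff $\zeta$ is real, smooth, compactly supported and equal to one for $|v|\le3$. The two terms of Eq.~(\ref{sigma}) are called $\sigma^{el}$ and $\sigma^{ion}$. Apart from the cutoffs, one branch with $\omega_q=c_0|q|$ and constant $\lambda$ is the model of Ref.~\cite{K95}.

Let $\Psi$ be {\it any} ground state of $H$ in Fock space with definite momentum, and let $E$ be its energy. For one flavor and ${\rm Im}\,z>0$ the exact self-energy is defined by
\begin{equation}
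G(k,z)=-i\int_0^\infty dt\,e^{izt}\av{\{\psi_k(t),\psi_k^\dagger\}}=\frac1{z-\xi_k-\Sigma(k,z)}.
\end{equation}
With the Lindhard function $\Pi_0$, we define a positive measure $\mu_q$ on $\Omega>0$ by
\begin{equation}
\Pi(q,z)=\Pi_0(q,z)+\nu\sum_j\frac{\lambda_{jq}\omega_{jq}^2}{\omega_{jq}^2-z^2},\qquad
\frac{f_q\Pi}{1+f_q\Pi}=\int d\mu_q(\Omega)\frac{2\Omega}{\Omega^2-z^2}.
\label{mu}
\end{equation}
Thus $d\mu_q/d\Omega$ is $f_q$ times the RPA structure factor. The corresponding one-loop self-energy \cite{Hedin} is
\begin{equation}
\Sigma_1(k,z)=\int_q f_q\Big\{\frac12-n_{k+q}+\int d\mu_q(\Omega)
\Big[\frac{1-n_{k+q}}{z-\xi_{k+q}-\Omega}+\frac{n_{k+q}}{z-\xi_{k+q}+\Omega}\Big]\Big\}.
\label{S1}
\end{equation}
Our main result is the following. {\it There are positive constants $\alpha$, $C$ and $\nu_0$, depending only on $w$, $\zeta$, $\omega_j$ and $\lambda_j$, such that for all $N$ and $K$ with $\nu\ge\nu_0$, and all $V\ge V_0(N,K)$,}
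\begin{equation}
|\Sigma(k,z)-\Sigma_1(k,z)|\le C\nu^{-1-2\alpha}\qquad\text{for }|k|\le2K,\quad {\rm Im}\,z\ge\nu^{-\alpha}.
\label{main}
\end{equation}
Note that $\Sigma_1$ is of order $1/\nu$, and that neither $\nu f_q$ nor $\lambda$ nor $c_0/v_F$ has to be small.

The proof has six steps, (a)--(f). In it $C$ may increase and $\alpha>0$ may decrease from line to line, and $\ell=\ln(1/\eps)$. An operator without a position argument sits at the origin. Averages in the ground state of $H_0$ are written $\av{\cdots}_0$. In them we replace $k$-sums by integrals, with errors that vanish for $V\to\infty$. At finite $V$ only finitely many modes interact, so ground states exist and the commutators below are well defined.

Since $H_0\ge0$ and $E\le\av H_0\le CV$, we have
\begin{equation}
\av{H_0}\le CV,\qquad \av{\sigma^2}\le C,\qquad \eps N_{ex}\le H_0+CV.
\label{energy}
\end{equation}
Here $N_{ex}$ counts particles and holes. The last inequality holds because at most $C\nu\eps V$ states have $|\xi_k|<\eps$. Steps (a) and (b) apply to every state with definite momentum and $\av{H_0}\le CV$.

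(a) We first estimate commutators. By a {\it field} and a {\it packet} we mean operators of the form
\begin{align}
A(x)&=\frac\eps V\sum_{kq}e^{iq\cdot x}a(v,q)\psi_k^\dagger\psi_{k+q}\nonumber\\
&\quad+\frac1{\sqrt V}\sum_{jq}e^{iq\cdot x}g_{jq}\big[h_{jq}(b_{jq}+b_{j,-q}^\dagger)+i\omega_{jq}h'_{jq}(b_{jq}-b_{j,-q}^\dagger)\big],\\
\varphi(x)&=\frac1{\sqrt V}\sum_q e^{i(k+q)\cdot x}h_q\psi_{k+q}.
\end{align}
In a packet the flavor and $k$ are fixed, with $|k|\le3K$. The coefficient functions are smooth and supported in a fixed ball. They may depend on a time $T\ge1$, provided each derivative is bounded by a power of $T$. Commutation with $H_0$, and free evolution up to time $T$, turn fields into fields, because $\cos\omega t$ and $\sin(\omega t)/\omega$ are smooth in $\omega^2$.

We write $X\prec Y$ for $X\le CT^CY$, and $\cO(Y)$ for a quantity of norm $\prec Y$. The time $T$ never exceeds a sufficiently small power of $1/\eps$. Finally, $d(x)=(1+|x|)^{-n}$, where $|x|$ is the periodic distance and $n$ is fixed as large as needed.

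Fourier transforming $a$ in both arguments gives
\begin{equation}
A^{el}=\eps\int dy\,dy'\,\hat a(y,y')\,\phi^\dagger(y-y'/2K)\,\phi(y+y'/2K),\qquad \int|\hat a|\prec1,
\end{equation}
where $\phi(y)=V^{-1/2}\sum_{|k|\le CK}e^{ik\cdot y}\psi_k$ has norm at most $CK^{3/2}$. It follows that
\begin{equation}
\|A^{el}\|\prec K/\eps,\qquad \|(A^{el}-\av{A^{el}}_0)\Psi\|\prec(K/\eps)^{1/2}.
\label{crude}
\end{equation}
For the second bound, normal order with respect to the Fermi sea. By the Schwarz inequality in the flavor sum, the terms that end in an annihilator contribute $\prec\eps(NK^3\av{N_{ex}}/V)^{1/2}$, and Eq.~(\ref{energy}) applies. The remaining term $X^\dagger$ creates a pair. It obeys $\|X^\dagger\Psi\|^2\le\|X\Psi\|^2+\av{XX^\dagger}_0$, with $\av{XX^\dagger}_0\prec K$.

The electronic part of $\Gamma=[A(x),A'(y)]$ has the form of a field at $y$ with coefficient
\begin{equation}
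\frac\eps V\sum_p e^{ip\cdot(x-y)}\Big[a\Big(v-\frac{q-p}{2K},p\Big)a'\Big(v+\frac p{2K},q-p\Big)-(K\to-K)\Big],
\end{equation}
where $v$ is held fixed in the second term. The bracket and its derivatives are $\cO(1/K)$. Summing by parts in $p$, we find that this part is $(\eps/K)d(x-y)$ times a field. The ionic part is a number of size $\cO(d(x-y))$. With Eq.~(\ref{crude}) we obtain
\begin{gather}
\|\Gamma\|\prec d(x-y),\qquad \|(\Gamma-\av\Gamma_0)\Psi\|\prec\eps^{1/2}d(x-y),\nonumber\\
\|[\Gamma,A''(y')]\|\prec\eps\,d(x-y)\,d(y-y').
\label{comm}
\end{gather}
Higher commutators are at least as small. In the same way, the commutator of a field with a packet is $\eps\,d(x-y)$ times a packet, and $\{\varphi(x),\varphi'^\dagger(y)\}$ is a number of size $\cO(d(x-y))$. Functions of Hermitian fields are handled by
\begin{equation}
[e^{iX},Y]=i\int_0^1du\,e^{iuX}[X,Y]e^{i(1-u)X}.
\label{duh}
\end{equation}

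(b) Next we show that electrons moving almost perpendicular to $q$ carry little charge. (This belt also needs separate treatment in Ref.~\cite{BNPSS}.) Let $A$ be a Hermitian electronic field with $|a|\le C$, where $a$ vanishes unless $q_0\le|q|\le1$ and $|v\cdot q|\le s$. We claim that
\begin{equation}
\|A\Psi\|^2\le C\big(s\ell+\sqrt{s\ell}\big)+\cO(\eps).
\label{belt}
\end{equation}
The belt covers a fraction at most $sK/(q_0|k|)$ of each sphere $|k|={\rm const}$. Therefore $(N/\nu)\int_k|a|^2/(|\xi_k|+\eps)\le Cs\ell$. In any state, the deviation $\varrho$ of the one-body density matrix from the Fermi sea obeys the standard inequality $(\varrho^2)_{kk}\le|\varrho_{kk}|$, a consequence of the Pauli principle \cite{Bach}. Let $x$ run over the unit lattice. Parseval's identity, the Schwarz inequality in $k$ and Eq.~(\ref{energy}) give, in any state,
\begin{equation}
\sum_x\av{A(x)}^2\le Cs\ell\sum_k(|\xi_k|+\eps)(\varrho^2)_{kk}\le Cs\ell\,\av{H_0+V}.
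\label{mean}
\end{equation}

To pass from mean values to fluctuations, we measure all $A(x)$ at once with pointers, in the manner of Ref.~\cite{AK}. Attach to each site an oscillator $(X_x,P_x)$ in its ground state, and apply $\exp[-iu\sum_xP_xA(x)]$ up to $u=1$. By Eq.~(\ref{comm}), $A(x)$ evolves into
\begin{equation}
A_u(x)=A(x)+uY_x+\cO(\eps),\qquad Y_x=i\sum_yP_y[A(y),A(x)],
\end{equation}
where the error is meant in mean square over the Gaussian variables $P_y$. The pointer evolves into $X'_x=X_x+\int_0^1A_u(x)du$. The mean of $H_0$ grows by $\frac V4\av{[A,[H_0,A]]}+\cO(\eps V)$. This is at most $CV$, by Eq.~(\ref{comm}) and $\av{[A,[H_0,A]]}_0\le C$.

Put $S=\av{A^2}+\frac12\av{Y_0^2}$. Terms odd in the $P_y$ average to zero. Moreover ${\rm Re}\av{X_0A_u}=0$, because the oscillator wave function is real in the $P$-representation. Hence
\begin{equation}
\av{X'_0A_1}=S+\cO(\eps)\sqrt{1+S},\qquad \av{X_0'^2}\le C(1+S).
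\end{equation}
Now apply Eq.~(\ref{mean}) to the final state conditioned on the pointer positions. The Schwarz inequality gives $\av{X'_0A_1}^2\le Cs\ell\av{X_0'^2}$. Thus $S\le[C\sqrt{s\ell}+\cO(\eps)]\sqrt{1+S}$, which proves Eq.~(\ref{belt}).

(c) We now introduce the comparison system. Let $R=\eps^{-1/4}$ and
\begin{equation}
H_R=H_0+\int dx\,U(\sigma(x)),\qquad U(\sigma)=R^2\big(1-e^{-\sigma^2/2R^2}\big).
\end{equation}
We split $\sigma$ into the bounded part $\theta=U'(\sigma)$ and the tail $\tau=\sigma-\theta$. These functions satisfy
\begin{equation}
|\theta|\le R,\quad|\theta'|\le1,\quad \theta^2\le2U\le\sigma^2,\quad\theta\tau\ge0,\quad\tau^2\le\sigma\tau,\quad|\tau'|\le CU/R^2.
\end{equation}
Both $\sigma\tau$ and $\sigma^2/2-U$ are bounded above and below by multiples of $\min(\sigma^2,\sigma^4/R^2)$.

In steps (c) and (d) we treat $H$ and $H_R$ together. The symbols $\Psi$ and $E$ refer to the system at hand, and $D\ge0$ is its Hamiltonian minus $E$. The force is $F=\sigma$ for $H$ and $F=\theta$ for $H_R$. In both cases $\av{H_0}\le CV$ and $\|F\Psi\|\le C$. For a Hermitian field $A$ we write
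\begin{equation}
i[D,A]=i[H_0,A]+\int dy\,F(y)\av{i[\sigma(y),A]}_0+\cN .
\label{eom}
\end{equation}
Since $R^2-U$ is a Gaussian average of $R^2e^{iu\sigma/R}$, Eqs.~(\ref{comm}) and (\ref{duh}) give in both systems
\begin{equation}
\cN=\int dy\,F(y)\Gamma_y+\cO(\eps),\qquad \Gamma_y=i[\sigma(y),A]-\av{i[\sigma(y),A]}_0.
\label{N}
\end{equation}
For $H$ we insert $F=\theta+\tau$ and commute $\tau$ to the right, at a cost $\cO(\eps)$. As $R\eps^{1/2}=1/R$, the result is
\begin{equation}
\|\cN\Psi\|\prec R^{-1}\quad\text{for }H_R,\qquad \|\cN\Psi\|\prec R^{-1}+\|\tau\Psi\|\quad\text{for }H.
\label{rem}
\end{equation}

The phonon equations have no remainder. Since $\Psi$ has definite momentum, a convolution in $x$ acts on the vector $F\Psi$ as a function of the momentum $q$, and this commutes with $D$. Let $\sigma_I=\sigma_I^-+(\sigma_I^-)^\dagger$ be the contribution of any set $I$ of modes, symmetric under $q\to-q$, to $\sigma^{ion}$. Here $\sigma_I^-$ contains the annihilators. Applying $[b_{jq},D]$ to $\Psi$ gives the usual pull-through formula
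\begin{equation}
\sigma_I^-\Psi=-M_IF\Psi,\qquad M_I=w_q\sum_{j:(j,q)\in I}\frac{g_{jq}^2}{D+\omega_{jq}},\qquad 0\le M_I\le C.
\end{equation}
Let $c_I=[\sigma_I^-,(\sigma_I^-)^\dagger]=V^{-1}\sum_Iw_qg_{jq}^2$. We conclude that $\|\sigma^{ion}\Psi\|\le C$, and that for a real function $X(\sigma)$
\begin{equation}
\av{X\sigma_I}=c_I\av{X'}-2\,{\rm Re}(X\Psi,M_IF\Psi).
\label{sd}
\end{equation}
Eq.~(\ref{belt}) with $s=C$ also gives $\|\sigma^{el}\Psi\|+\|\tau\Psi\|\le C\sqrt\ell$.

In the comparison system the tail is slow:
\begin{equation}
\av{\tau D\tau}=-\tfrac12\av{[\tau,[\tau,H_R]]}\le C/R.
\label{slow}
\end{equation}
To see this, put $Y=[\sigma,[\sigma,H_R]]$. Eqs.~(\ref{comm}) and (\ref{duh}) and $R\eps\le1$ give $\|Y\|+\|[\sigma,Y]\|\le C$. Applying Eq.~(\ref{duh}) twice to the Fourier representation of $\theta$ then shows that $[\tau,[\tau,H_R]]$ differs from $\tau'^2Y$ by at most $C/R$ in norm. Finally $\|\tau'^2\Psi\|^2\le C\av U/R^2\le C/R^2$.

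(d) We can now exclude both static and large charge fluctuations. Let $P$ project onto $D\le\delta$, where $\delta$ is a small power of $\eps$, and set $T=\delta^{-4/5}$. Let $0\le\Xi\le1$ be a smooth even function that equals one near zero and vanishes outside $[-1,1]$. Define electronic fields $\sigma^{belt}$ and $A$ by the coefficients
\begin{equation}
\sqrt{w_q}\,\zeta(v)\,\Xi(Tv\cdot q)\qquad\text{and}\qquad i\sqrt{w_q}\,\zeta(v)\,\frac{1-\Xi(Tv\cdot q)}{v\cdot q}.
\end{equation}
Then Eq.~(\ref{eom}) reads
\begin{equation}
iDA\Psi=(\sigma^{el}-\sigma^{belt}+p_qF+\cN)\Psi,\qquad
p_q=Nf_q\int_k\zeta^2(1-\Xi)\frac{n_k-n_{k+q}}{v\cdot q},
\end{equation}
with $0\le p_q\le C$. We apply $P$ and use Eq.~(\ref{belt}) for $A/T$ with $s=C$ and for $\sigma^{belt}$ with $s=1/T$. With Eq.~(\ref{rem}) this gives
\begin{equation}
\|P(\sigma^{el}+p_qF)\Psi\|\le\mathcal E,\qquad \mathcal E=C\sqrt\ell\,\delta^{1/5}+C\delta^{-C}\vartheta.
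\label{el}
\end{equation}
Here $\vartheta=R^{-1}+\|\tau\Psi\|$ for $H$. For $H_R$ we take $\vartheta=R^{-1/2}$, so that Eq.~(\ref{slow}) also gives $\|(1-P)\tau\Psi\|\le\mathcal E$.

Consider the contributions to ${\rm Re}(PF\Psi,\sigma\Psi)$. The electrons contribute at most $C\mathcal E$, because $p_q\ge0$. For the set $I$ of modes with $\omega_{jq}\ge2\delta$, the second-order equation of motion gives
\begin{equation}
P\sigma_I\Psi=-w_q\sum_{j:(j,q)\in I}\frac{\lambda_{jq}\omega_{jq}^2}{\omega_{jq}^2-D^2}\,PF\Psi,
\end{equation}
so their contribution is not positive. For the complementary set $I'$ we have $\av{\sigma_{I'}D\sigma_{I'}}=V^{-1}\sum_{I'}w_qg_{jq}^2\omega_{jq}\le C\delta^2$, and hence $\|(1-P)\sigma_{I'}\Psi\|\le C\sqrt\delta$. Eq.~(\ref{sd}) gives $\av{F\sigma_{I'}}\le c_{I'}\le C\delta$. Altogether ${\rm Re}(PF\Psi,\sigma\Psi)\le C\mathcal E$.

For $H$ the left side equals $\|PF\Psi\|^2$. For $H_R$ it contains in addition ${\rm Re}(P\theta\Psi,\tau\Psi)\ge\av{\theta\tau}-C\mathcal E\ge-C\mathcal E$. In both systems, therefore,
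\begin{equation}
\|PF\Psi\|^2\le C\mathcal E.
\label{static}
\end{equation}

For $H_R$ we now estimate $\av{\sigma\tau}={\rm Re}(\tau\Psi,\sigma^{el}\Psi)+\av{\tau\sigma^{ion}}$. We use Eq.~(\ref{sd}) in the second term and insert $P+(1-P)$ in both. The parts with $P$ are controlled by Eqs.~(\ref{el}) and (\ref{static}), and the others by $\|(1-P)\tau\Psi\|\le\mathcal E$. Thus $\av{\sigma\tau}\le C\sqrt{\ell\mathcal E}$, which is at most $C\eps^\alpha$ if $\delta$ is a small enough power of $\eps$.

This bound carries over to the original system. Using each ground state as a trial state for the other Hamiltonian, we find
\begin{equation}
\av{\sigma^2/2-U}_{H}\le\frac{E_H-E_{H_R}}V\le\av{\sigma^2/2-U}_{H_R}\le C\eps^\alpha.
\end{equation}
From now on we consider only $H$. We have shown that
\begin{equation}
\|\tau\Psi\|^2\le\av{\sigma\tau}\le C\eps^\alpha,\qquad\|\cN\Psi\|\prec\eps^\alpha,\qquad
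\|P\sigma\Psi\|^2\le C\sqrt\ell\,\delta^{1/5}+C\delta^{-C}\eps^\alpha.
\label{key}
\end{equation}

(e) These bounds determine the charge correlations. Let $\sigma^0(x,t)$ be the freely evolved field. The spatial Fourier transform of $i\av{[\sigma^0(x,t),\sigma]}_0$ is
\begin{equation}
\chi_q(t)=2Nf_q\int_kn_k\cos\frac{k\cdot q\,t}K\,\sin\frac{q^2t}{2K}+w_q\sum_j\lambda_{jq}\omega_{jq}\sin\omega_{jq}t,
\end{equation}
and $\int_0^\infty e^{izt}\chi_q\,dt=f_q\Pi$. By Eq.~(\ref{mu}), $r_q(t)=2\int d\mu_q\sin\Omega t$ solves $r=\chi-r*\chi$, where $*$ is convolution in time.

The $q$-derivatives of $\chi_q(t)$ are bounded by powers of $T=1+|t|$, uniformly in $N$ and $K$. The same is true of $r_q(t)$. Indeed, we may invert the transform $(f\Pi)^2/(1+f\Pi)$ of $\chi-r$ along ${\rm Im}\,z=1/T$. There ${\rm Im}[z(1+f\Pi)]\ge{\rm Im}\,z$, while $f\Pi$ and its $q$-derivatives decay as $|z|^{-2}$. Hence
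\begin{equation}
B_q(t)=\sigma_q^0(t)-\int_0^tdt'\,r_q(t')\,\sigma_q^0(t-t')
\end{equation}
are the Fourier components of a Hermitian field $B(x,t)$. The transform of $i\av{[B(x,t),\sigma]}_0$ is $r_q(t)$, and $\partial_tB_q=i[H_0,B_q]-r_q\sigma_q$. Eq.~(\ref{eom}) therefore becomes $\mathcal DB=\cN$, with $\mathcal D=i[H,\cdot\,]-\partial_t$. Integrating this equation gives
\begin{equation}
\|[\sigma(x,t)-B(x,t)]\Psi\|\prec\eps^\alpha.
\end{equation}
In particular $\|B\Psi\|\prec1$. By Eq.~(\ref{comm}), the exact commutator $\av{[\sigma(x,t),\sigma]}$ has its RPA value up to $\cO(\eps^\alpha)$.

In a ground state the two terms of this commutator have frequencies of opposite sign. We separate them with a smooth frequency filter that equals one on $[\delta,1/\delta]$ and vanishes outside $(0,2/\delta)$. This multiplies the error by at most $C\delta^{-C}$. The exact spectral weight missed by the filter is at most $\|P\sigma\Psi\|^2+\delta\av{\sigma D\sigma}$, and $\av{\sigma D\sigma}\le C$ by Eq.~(\ref{comm}). The RPA weight missed is at most $C\delta$, because $\int d\mu_q/\Omega\le\frac12$ and $\int\Omega\,d\mu_q\le C$. Taking for $\delta$ a small power of $\eps$ in Eq.~(\ref{key}), we obtain uniformly in $x$
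\begin{equation}
\av{B(x,t)\,\sigma}=\frac1V\sum_qe^{iq\cdot x}\int d\mu_q(\Omega)e^{-i\Omega t}+\cO(\eps^\alpha).
\label{corr}
\end{equation}

(f) Finally we add an electron. Time evolution preserves the seminorm $\|X\|_+^2=\av{\{X,X^\dagger\}}$. For a translation covariant fermionic operator $O(x)$ let $\hat O=V^{-1/2}\int dx\,e^{-ik\cdot x}O(x)$. Then
\begin{equation}
\av{\{\hat O,\hat O'^\dagger\}}=\int dx\,e^{-ik\cdot x}\av{\{O(x),O'^\dagger(0)\}}.
\label{ft}
\end{equation}
We shall use the truncation $\Theta(B)=-iR^2(e^{iB/R^2}-1)$. Every $O(x)$ below is a combination, with total weight $\prec1$, of products of packets, commutators of fields, exponentials $e^{iuB/R^2}$ with $|u|\le1$, and at most one factor $\sigma$, $B$ or $\Theta(B)$. Each factor sits at $x$, or at a point $y$ that is integrated with weight $d(x-y)$.

Expand the anticommutator in Eq.~(\ref{ft}) by the product rule. Each term contains the commutator or anticommutator of a factor of $O$ with a factor of $O'^\dagger$, and by step (a) this supplies a decay $d(x)$. The factors $\sigma$, $B$ or $\Theta(B)$ can be commuted outwards until they act on $\Psi$. The integrand is therefore $\prec d(x)$. If it is also $\prec\eps^\alpha$ uniformly in $x$, the integral is $\prec\eps^{\alpha/2}$. {\it It thus suffices to estimate errors at fixed $x$.}

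Let $\varphi(x,t)$ be the free packet with $h_q=\sqrt{w_q}\,e^{-i\xi_{k+q}t}$, and $\varphi(x)=\varphi(x,0)$. For $|k|\le2K+1$ we have $[\psi_k,\sigma(x)]=\eps V^{-1/2}e^{-ik\cdot x}\varphi(x)$, so that
\begin{equation}
J\equiv[\psi_k,H]-\xi_k\psi_k=\frac\eps{2\sqrt V}\int dx\,e^{-ik\cdot x}\{\sigma(x),\varphi(x)\},\qquad\|J\|_+\le C\eps.
\end{equation}
The identities $(D+\xi_k)\psi_k\Psi=-J\Psi$ and $(D-\xi_k)\psi_k^\dagger\Psi=J^\dagger\Psi$ imply
\begin{equation}
|\av{\psi_k^\dagger\psi_k}-n_k|\le\min(1,C\eps^2/\xi_k^2).
\label{occ}
\end{equation}
For $|k|\le2K$ we may therefore replace the exact occupation at $k+q$ by $n_{k+q}$ inside $q$-integrals, with error $C\eps$.

We approximate $J(t)/\eps$ by $\hat O(t)$, where $O(x,t)=\Theta(B(x,t))\,\varphi(x,t)$. At $t=0$ the error is $C\eps^\alpha$, because $|\Theta(\sigma)-\sigma|^2\le C\sigma\tau$. At later times
\begin{equation}
\mathcal DO=\int_0^1du\,e^{iuB/R^2}\cN e^{i(1-u)B/R^2}\varphi+\frac i2\,\Theta(B)\int dy\,\{\sigma(y),[\sigma(y),\varphi]\}.
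\end{equation}
In the second term $\Theta(B)$ and the commutator combine into a bounded factor of size $R^2\eps=\eps^{1/2}$. In the first term we use Eq.~(\ref{N}) to commute $\cN$ outwards, at a cost $\cO(\eps^{1/2})$, and then apply Eq.~(\ref{key}). Hence $\mathcal DO$ and its adjoint map $\Psi$ to vectors of norm $\prec\eps^\alpha$. Integration over time gives $\|J(t)/\eps-\hat O(t)\|_+\prec\eps^\alpha$.

It remains to evaluate $\av{\{\Theta(B)\varphi(x,t),\varphi^\dagger(0)\sigma\}}$. Here we may replace $\Theta(B)$ by $B$. After reordering, the error consists of terms $\av{[\Theta(B)-B]Y\sigma}$ and $\av{\sigma Y[\Theta(B)-B]}$, where $Y$ is bilinear in packets. The part $\tau$ of $\sigma$ contributes $\prec\|B\Psi\|\|\tau\Psi\|$. Since $|\Theta(B)-B|\le B^2/2R^2$, the part $\theta$ contributes at most $\|B\Psi\|\|BY\theta\Psi\|/R^2\prec1/R$, and likewise with $Y^\dagger$. Up to $\cO(\eps)$, what is left is
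\begin{equation}
\av{B(x,t)\sigma}\{\varphi(x,t),\varphi^\dagger(0)\}-\av{[B(x,t),\sigma]\,\varphi^\dagger(0)\varphi(x,t)}.
\end{equation}
By Eq.~(\ref{comm}) the commutator may be replaced by its free average. Eqs.~(\ref{corr}), (\ref{ft}) and (\ref{occ}) then give
\begin{equation}
\av{\{J(t),J^\dagger\}}=\int_qf_qe^{-i\xi_{k+q}t}\int d\mu_q\big[(1-n_{k+q})e^{-i\Omega t}+n_{k+q}e^{i\Omega t}\big]+\cO(\eps^{2+\alpha}).
\label{JJ}
\end{equation}
The left side and the integral are bounded by $C\eps^2$. After increasing the power of $T$, Eq.~(\ref{JJ}) therefore holds for all $t$. Since $w_0=0$, we also have exactly $\av{\{J,\psi_k^\dagger\}}=V^{-1}\sum_qf_q(\frac12-\av{\psi_{k+q}^\dagger\psi_{k+q}})$ for the flavor considered.

With $G_0=(z-\xi_k)^{-1}$, the equation of motion of $\psi_k$ gives
\begin{equation}
G=G_0+G_0^2\mathcal T,\qquad\mathcal T=\av{\{J,\psi_k^\dagger\}}-i\int_0^\infty dt\,e^{izt}\av{\{J(t),J^\dagger\}}.
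\end{equation}
We have shown that $|\mathcal T-\Sigma_1|\le C\eps^{2+\alpha}(1+1/{\rm Im}\,z)^C$. In the range of Eq.~(\ref{main}), $\Sigma=\mathcal T/(1+G_0\mathcal T)$ differs from $\mathcal T$ by at most $C\eps^4(1+1/{\rm Im}\,z)^3$. Decreasing $\alpha$ once more completes the proof of Eq.~(\ref{main}).

We turn to the quasi-particle residue. For $k$ on the Fermi surface we define it at the scale $\omega$ by $Z(k,\omega)^{-1}=1-{\rm Im}\,\Sigma(k,i\omega)/\omega$. For $\nu^{-\alpha}\le\omega\le1$, Eq.~(\ref{main}) gives
\begin{equation}
\ln Z(k,\omega)=-\Lambda(k,\omega)+O(\nu^{-1-\alpha}),\qquad
\Lambda(k,\omega)=\int_qf_q\int\frac{d\mu_q(\Omega)}{\omega^2+(\Omega+|\xi_{k+q}|)^2}.
\label{Z}
\end{equation}
If we set $\omega=0$ and linearize $\xi_{k+q}$, then $-\Lambda$ becomes the constant part of the Debye-Waller factor of Ref.~\cite{K95}. Below we use the screened interaction at imaginary frequency,
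\begin{equation}
W(\omega')=\frac{f_q}{1+f_q\Pi(q,i\omega')},\qquad
W(\omega')-W(0)=f_q\int d\mu_q\frac{2\omega'^2}{\Omega(\Omega^2+\omega'^2)}.
\label{W}
\end{equation}

For isotropic Debye phonons we let $K\to\infty$ and then $\omega\to0$ in $\nu\Lambda$. The angular average in Eq.~(\ref{Z}) becomes $1/[\Omega(\Omega+|q|)]$, and Eq.~(\ref{W}) turns this into
\begin{equation}
\Lambda=\int_q\int_0^\infty\frac{d\omega'}\pi\,\frac{W(\omega')-W(0)}{\omega'^2+q^2}.
\end{equation}
The integrand increases with $f_q$, so dominated convergence allows us to remove the cutoffs from the Coulomb interaction. The polarization depends only on $u=\omega'/|q|$, with $\Pi_0/\nu=L(u)=1-u\arctan(1/u)$. The $q$-integral at fixed $u$ is elementary, and to leading order in $\eta$
\begin{equation}
\ln Z=-\frac\eta\pi\int_0^\infty\frac{du}{1+u^2}\,\ln\frac{1+\lambda}{L(u)+\lambda c_0^2/(u^2+c_0^2)}.
\label{iso}
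\end{equation}
{\it This holds for all $\lambda$ and $c_0$, including overdamped phonons.} At $\lambda=0$ it is the known electron-gas result \cite{DV}, with $r_3=-\pi^{-1}\int_0^\infty du\,\ln L(u)/(1+u^2)$. For $c_0\to0$ it reduces to Eq.~(\ref{old}), which is thus a lower bound on $Z$ for every $c_0$. Concavity of the logarithm gives a second bound. With $v_F$ restored it reads
\begin{equation}
\ln Z\ge-\eta\,\frac{r_3+\lambda\ln(1+v_F/c_0)}{1+\lambda},
\end{equation}
and it is attained for $\lambda\to\infty$. At strong coupling Eq.~(\ref{iso}) therefore saturates at $Z=(1+v_F/c_0)^{-\eta}$.

For anisotropic phonons we keep $K$ finite and ask when $\Lambda(k,0)$ can diverge. The free structure factor is at most $\nu\Omega/2|q|$ and vanishes for $\Omega>2|q|$. Together with the $f$-sum rule this gives
\begin{equation}
\Pi_0(q,0)-\Pi_0(q,i\omega')\le\frac{C\nu|\omega'|}{|q|},\qquad\Pi_0(q,i\omega')\ge\frac{\nu q^2}{C(q^2+\omega'^2)}.
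\label{lind}
\end{equation}
Let $\omega_*$ be the smallest of $|q|$ and the $\omega_{jq}$. Since $W(0)\le1/\Pi(q,0)$, we have for $\omega'>0$ and any $0<\beta<1$
\begin{equation}
W(\omega')-W(0)\le W(\omega')\Big[1-\frac{\Pi(q,i\omega')}{\Pi(q,0)}\Big]\le CW(\omega')\min\big[1,(\omega'/\omega_*)^\beta\big].
\end{equation}
For $f_q\le4\pi e^2/q^2$, Eq.~(\ref{lind}) gives $\nu W\le C$ if $\omega'\le|q|$, and $\nu W\le C\min(\kappa^2,\omega'^2)/q^2$ otherwise. We also have $(\Omega+|\xi|)^{-2}\le\int_{|\xi|}^\infty d\omega'/[\Omega(\Omega^2+\omega'^2)]$. Therefore
\begin{equation}
\Lambda(k,0)\le\int_q\int_{|\xi_{k+q}|}^\infty d\omega'\,\frac{W(\omega')-W(0)}{2\omega'^2}
\le\frac C\nu\Big[1+\int_{|q|\le1}\frac{d^3q}{\omega_*^\beta\,|\xi_{k+q}|^{1-\beta}}\Big].
\label{nogo}
\end{equation}
Here $C$ is independent of the couplings $\lambda_{jq}$ and of the infrared cutoff $q_0$.

Suppose that the $\omega_{jq}^2$ are real analytic, and that none vanishes identically on the spherical cap $\xi_{k+q}=0$. By the Weierstrass preparation theorem, each is locally a nonvanishing factor times a monic polynomial in one angle. For small $\beta$ the integrals of $\omega_*^{-\beta}$ over neighboring caps are then uniformly bounded. The same argument gives integrability away from the cap, so Eq.~(\ref{nogo}) is finite. Thus {\it $\Lambda(k,0)$ can diverge only if a phonon frequency vanishes on a translated piece of the Fermi surface}. One-dimensional phonons, $\omega_q=c_0|q_\parallel|$, vanish on a plane. This plane fits a flat patch but not a sphere. On the sphere $\Lambda(k,0)$ is finite at every $k$, uniformly in $\lambda$.

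We can also describe how the singularity disappears. With $h(\omega')=\omega'/(\omega'^2+\xi_{k+q}^2)$, Eqs.~(\ref{Z}) and (\ref{W}) imply
\begin{equation}
\Lambda(k,\omega)=\int_q\int\frac{d\omega'}{2\pi}\,W(\omega')\,\frac{h(\omega'-\omega)-h(\omega'+\omega)}{2\omega}.
\end{equation}
For $\omega\le1$, the modulus of the last factor integrates over $|q|\le1$ to at most $C\min(|\omega'|^{-1},\omega'^{-2})$. This follows from $\int d\xi\,|h|=\pi$ and $|h'|\le1/(\omega'^2+\xi^2)$. By Eq.~(\ref{lind}), replacing $\Pi_0(q,i\omega')$ by $\Pi_0(q,0)$ changes $W$ by at most $C\min(1,|\omega'|)/\nu$. It therefore changes $\Lambda$ by $O(1/\nu)$, uniformly in $\omega$ and $K$. For a single branch with constant $\lambda$ only one pole remains, and
\begin{equation}
\Lambda(k,\omega)=\frac1{2\nu}\int_q\frac{m_q\Omega_q}{\omega^2+(\Omega_q+|\xi_{k+q}|)^2}+O(1/\nu),
\label{pole}
\end{equation}
where $\Omega_q=\omega_q\sqrt{1+\lambda t_q}$, $m_q=\lambda t_q^2/(1+\lambda t_q)$ and $t_q=w_q/[1+f_q\Pi_0(q,0)]$.

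Now take $\omega_q=c_0|q_\parallel|$, write $\Omega_q=c_q|q_\parallel|$, and let $k$ point along the phonon axis. Then $\xi_{k+q}=q_\parallel+q^2/2K$. With $\Delta=\omega+q_\perp^2/2K$, the denominator in Eq.~(\ref{pole}) is at least $(|q_\parallel|+\Delta)^2/C$. The region $|q_\parallel|<\Delta$ thus contributes $O(1/\nu)$. Elsewhere the denominator is $(1+c_q)^2q_\parallel^2$, with relative error $O(\Delta/|q_\parallel|+|q_\parallel|)$. Up to $O(|q_\parallel|+K^{-2})$ we may evaluate $m_q$ and $c_q$ at $q_\parallel=0$ and $\Pi_0=\nu$. The $q_\parallel$-integral then produces $\ln(1/\Delta)$. Since $\int d^2q_\perp\,|\ln[\Delta/(\omega+1/K)]|\le C$, the exact residue obeys
\begin{equation}
\ln Z(k,\omega)=\gamma\ln\Big(\omega+\frac1K\Big)+O(1/\nu),\qquad
\gamma=\frac1\nu\int\frac{d^2q_\perp}{(2\pi)^3}\frac{m_qc_q}{(1+c_q)^2},
\label{cross}
\end{equation}
uniformly in $N$, $K$ and $\nu^{-\alpha}\le\omega\le1$. When the cutoffs are removed from $\gamma$, we have $t=\kappa^2/(q_\perp^2+\kappa^2)$ and $d^2q_\perp=\pi\kappa^2dt/t^2$. Using $c_q$ as the integration variable and restoring $v_F$, we obtain
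\begin{equation}
\gamma=\eta\left[\frac{v_F}{v_F+c_0}-\frac{v_F}{v_F+c_0\sqrt{1+\lambda}}\right].
\label{gamma}
\end{equation}
The exponent of Ref.~\cite{K95} is the first-order term in $c_0/v_F$, and the full exponent stays below $\eta$ at any coupling.

According to Eq.~(\ref{cross}), {\it Luttinger scaling stops at the curvature energy} $v_Fq_c^2/k_F$. For $N\to\infty$ at fixed $K$, the range of validity extends arbitrarily far below this energy. That curvature can weaken or remove flat-patch singularities was argued earlier for two-dimensional gauge models \cite{KC,CK}. The exceptional case allowed by our criterion does exist. For the artificial dispersion $\omega_q=|\xi_{k+q}\xi_{k-q}|$, which vanishes linearly on the cap, Eq.~(\ref{pole}) diverges as $\ln(1/\omega)$ even at finite $K$.

In summary, we have bounded the error of the one-loop bosonization result in the exact ground state of a coupled electron-phonon system, at each momentum and in infinite volume. This gives the residue (\ref{iso}) and the exponent (\ref{gamma}) at arbitrary coupling and sound velocity. It also shows that on a spherical Fermi surface one-dimensional phonons produce a finite window of Luttinger scaling, and that a divergence at leading order needs a phonon node shaped like the Fermi surface.

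The result has definite limits. The cutoffs on $f_q$ are removed, and $\lambda$ is sent to infinity, only after $\nu\to\infty$. The bound (\ref{main}) does not test the exponentiation of the Debye-Waller factor beyond first order. It also says nothing below the scale $\nu^{-\alpha}$, where pairing may occur. Our exponent $\alpha$ is small, so this scale lies below the curvature energy only for large $N$. For $N=1$ we have proved Eqs.~(\ref{iso}) and (\ref{gamma}) and the finiteness of the term whose divergence signaled the Luttinger points, but we do not control higher orders below the curvature energy.

\end{document}
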